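\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,bm,cite}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\nn}{\nonumber}
\newcommand{\pd}{\partial}
\newcommand{\vp}{\bm{\pi}}
\allowdisplaybreaks

\begin{document}
\title{\Large\bf Thermal masses and widths of the light pseudoscalar mesons at two loops in $U(3)$ chiral perturbation theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We calculate the finite-temperature poles of the $\pi$, $K$, $\eta$ and $\eta'$ through two loops in $U(3)$ chiral perturbation theory, with the whole nonet in the heat bath. This is two orders beyond the existing next-to-next-to-leading-order result. The terms quadratic in the densities are fixed by the leading Lagrangian. The linear terms need two vacuum scattering parameters for each pair of species, which we give through their first correction. At physical quark masses and with phenomenological couplings, this correction reverses the reported rise of the $K$ and $\eta$ masses. In the two-flavor chiral limit we show, to all orders in $m_s$ and $1/N_C$, that the forward dispersion relation makes the kaon pole mass fall as $T^4$, while the screening mass rises by one third as much. The $T^6\ln T$ term of the kaon mass and the $T^5$ term of its width are obtained in closed form.
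\end{abstract}

\section{Introduction}

The masses of the light pseudoscalar mesons reflect both the breaking of chiral symmetry and the $U_A(1)$ anomaly. Their temperature dependence is therefore widely used to probe the fate of these two effects in hot matter; see Refs.~\cite{Review,Ding} for recent reviews. The $\eta'$ has drawn particular attention, since heavy-ion data have been interpreted as a drop of its mass by at least 200~MeV~\cite{Csorgo}. At low temperatures such questions can be addressed systematically in chiral perturbation theory ($\chi$PT)~\cite{GL87,Gerber}.

For a pion in a pion gas, the pole is known at two loops in the two-flavor theory~\cite{Schenk,Toublan}. Less is known for the other mesons. The kaon mass~\cite{Martemyanov} and the $\eta'$ width~\cite{Perotti} have been studied at first order in the pion density. The two-loop $SU(3)$ calculation of Ref.~\cite{Bijnens} concerns a finite spatial volume and has no dynamical $\eta'$.

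The $\eta'$ is included in $U(3)$ $\chi$PT, which counts $p^2\sim m_q\sim1/N_C\sim T^2\sim\delta$~\cite{Herrera,Kaiser}. Squared masses are $\cO(\delta)$ at leading order (LO) and each loop costs $\delta^2$, so thermal effects start at next-to-next-to-leading order (NNLO). The pion loop for the $\eta$ and $\eta'$ was evaluated with LO vertices in Ref.~\cite{Tekin} and with NLO vertices in Ref.~\cite{ELT}. The latter work found a slight decrease of both masses, which disappears for massless pions. Gu, Duan and Guo~\cite{Gu}, building on Ref.~\cite{Guo}, obtained the complete NNLO result for the nonet. They concluded that $m_{\eta'}$ decreases slightly with temperature, whereas $m_K$ and $m_\eta$ increase, both at physical quark masses and in the two-flavor chiral limit.

Here we extend the thermal masses of Ref.~\cite{Gu} to N$^3$LO and N$^4$LO, for every meson, every species in the bath and arbitrary momentum. The main result is Eq.~\eqref{eq.main}. Its N$^4$LO part contains the two-loop diagrams, and with them the collisional widths and the terms of second order in the densities. Its N$^3$LO part contains a coupling to the energy-momentum tensor of the bath. This coupling lies beyond the order of Ref.~\cite{Gu} and is not among the scalar integrals kept in Ref.~\cite{ELT}. It survives for massless pions and lowers $m_K$, $m_\eta$ and $m_{\eta'}$. We treat $\eta$-$\eta'$ mixing fully, but discuss only poles, because thermal mixing angles depend on the choice of fields.

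Section~\ref{sec.lag} gives the Lagrangian in a convenient closed form, along with the vertices and tree amplitudes. The two-loop poles are derived and checked in Sec.~\ref{sec.loop}. Section~\ref{sec.thermal} works out their consequences, and Sec.~\ref{sec.con} contains our conclusions.

\section{Chiral Lagrangians and the forward scattering amplitudes}\label{sec.lag}

We work in the isospin limit at zero chemical potentials. Let $\chi={\rm diag}(\chi_l,\chi_l,\chi_s)$, $\chi_K=(\chi_l+\chi_s)/2$ and $\psi=-i\ln\det U$. The first two Lagrangians are~\cite{Kaiser}
\begin{align}
\mL^{(\delta^0)}={}&\frac{F^2}{4}\bra\pd_\mu U^\dagger\pd^\mu U+\chi(U+U^\dagger)\ket-\frac{F^2}{12}M_0^2\psi^2\,,\\
\mL^{(\delta)}={}&L_2\bra\pd_\mu U^\dagger\pd_\nu U\pd^\mu U^\dagger\pd^\nu U\ket+(2L_2+L_3)\bra(\pd_\mu U^\dagger\pd^\mu U)^2\ket+L_5\bra\pd_\mu U^\dagger\pd^\mu U(\chi U+U^\dagger\chi)\ket\nn\\
&+2L_8\,{\rm Re}\bra\chi U\chi U\ket+\frac{F^2\Lambda_1}{12}(\pd\psi)^2-\frac{F^2\Lambda_2}{6}\psi\,{\rm Im}\bra\chi U\ket\,.
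\end{align}
Of $\mL^{(\delta^2)}$ we only use that it has at most six derivatives. There are no three-meson vertices, and the Wess-Zumino-Witten term first enters the self-energies at three loops.

Pole positions do not depend on the parametrization of $U$, and its Jacobian is trivial in dimensional regularization. We adapt to $U(3)$ the form used by Callan and Klebanov in the Skyrme model~\cite{Callan}:
\begin{equation}
U=h\xi^2h\,,\qquad h^2=\begin{pmatrix}V&0\\0&e^{i\beta}\end{pmatrix},\qquad
\xi^2=e^{i\cK}=\begin{pmatrix}1-\frac12\zeta\zeta^\dagger&i\rho\zeta\\ i\rho\zeta^\dagger&1-\frac12r\end{pmatrix}.
\end{equation}
Here $V=e^{i\alpha}(\sigma+i\vp\cdot\bm\tau)$, $\sigma^2=1-\vp^2$, $r=\zeta^\dagger\zeta$ and $\rho^2=1-r/4$. The matrix $\cK$ is block off-diagonal. All fields are dimensionless: $\vp$ is the pion, the doublet $\zeta$ with four real components $\zeta_i$ is the kaon, $\alpha=\eta_q/F$ and $\beta=\sqrt2\eta_s/F$. We put $\gamma=\alpha-\beta$ and note that $\psi=2\alpha+\beta$.

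The derivatives of $h$ enter through
\begin{align}
a_\mu&=-ih^\dagger(\pd_\mu h^2)h^\dagger={\rm diag}(\pd_\mu\alpha+\bm w_\mu\cdot\bm\tau,\ \pd_\mu\beta)\,,\qquad \bm w_\mu=\pd_\mu\vp-\frac{\vp\,\pd_\mu\sigma}{1+\sigma}\,,\nn\\
\Gamma_\mu&=\tfrac12[h^\dagger,\pd_\mu h]=\frac{i\,\bm\tau\cdot(\vp\times\pd_\mu\vp)}{2(1+\sigma)}\,.
\end{align}
Let $D_\mu$ be the covariant derivative with connection $\Gamma_\mu$. Then $Y_\mu=-i\xi^\dagger h^\dagger(\pd_\mu U)h^\dagger\xi^\dagger$ is the sum of
\begin{equation}
Y_{e\mu}=\tfrac12(\xi^\dagger a_\mu\xi+\xi a_\mu\xi^\dagger)\,,\qquad Y_{o\mu}=-i\xi^\dagger(D_\mu\xi^2)\xi^\dagger\,.
\end{equation}
Conjugation by ${\rm diag}(1,1,-1)$ exchanges $\xi$ and $\xi^\dagger$. Hence $Y_e$ is block diagonal, $Y_o$ is block off-diagonal, and the kinetic term has no cross term. With $\bm S=\zeta^\dagger\bm\tau\zeta$, multiplication of the blocks gives
\begin{align}
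\bra Y_e^2\ket={}&2(\pd\alpha)^2+(\pd\beta)^2+(2-\tfrac r2)\bm w^2+\tfrac18(\bm w\cdot\bm S)^2-\tfrac12\rho^2\big[r(\pd\gamma)^2+2\pd_\mu\gamma\,\bm w^\mu\cdot\bm S\big]\,,\nn\\
\bra Y_o^2\ket={}&2|D\zeta|^2-\tfrac12({\rm Im}\,\zeta^\dagger D\zeta)^2+(\pd r)^2/(8\rho^2)\,,\nn\\
\mL^{(\delta^0)}/F^2={}&\tfrac14\bra Y_e^2+Y_o^2\ket+\chi_l\big[\rho^2\sigma\cos\alpha+\tfrac14\vp\cdot\bm S\sin\alpha\big]+\tfrac12\chi_s(1-\tfrac r2)\cos\beta-\tfrac1{12}M_0^2\psi^2\,.\label{eq.closed}
\end{align}
These expressions are exact. The quartic and sextic terms of the last line are
\begin{align}
\mL_4={}&\tfrac12(\vp\cdot\pd\vp)^2+\tfrac14(\vp\times\pd_\mu\vp)\cdot{\rm Im}(\zeta^\dagger\bm\tau\pd^\mu\zeta)+\tfrac18{\rm Re}\big[(\zeta^\dagger\pd\zeta)^2\big]\nn\\
&-\tfrac r8\big[(\pd\vp)^2+(\pd\gamma)^2\big]-\tfrac14\pd_\mu\gamma\,\pd^\mu\vp\cdot\bm S+\chi_s\big[\tfrac1{48}\beta^4+\tfrac18r\beta^2\big]\nn\\
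&+\chi_l\big[-\tfrac18\vp^4+\tfrac14\vp^2\alpha^2+\tfrac1{24}\alpha^4+\tfrac r8(\vp^2+\alpha^2)+\tfrac14\alpha\,\vp\cdot\bm S\big]\,,\label{eq.l4}\\
\mL_6={}&(\tfrac12\vp^2-\tfrac r8)(\vp\cdot\pd\vp)^2+\tfrac1{32}\big[r(\vp\times\pd\vp)^2+(\pd\vp\cdot\bm S)^2+r^2(\pd\gamma)^2\big]+\tfrac1{128}r(\pd r)^2\nn\\
&+\chi_l\big[-\tfrac1{16}\vp^6+\tfrac1{16}\vp^4\alpha^2-\tfrac1{48}\vp^2\alpha^4-\tfrac1{720}\alpha^6+r(\tfrac1{32}\vp^4-\tfrac1{16}\vp^2\alpha^2-\tfrac1{96}\alpha^4)\big]\nn\\
&-\chi_s\big[\tfrac1{1440}\beta^6+\tfrac1{96}r\beta^4\big]+\dots
\end{align}
The omitted terms contain exactly one factor $\pd\vp$ and drop out of the contractions below.

All tadpole diagrams follow from the complete Wick contractions of these vertices. We denote the contractions of $\pi^a\pi^b$, $\zeta_i\zeta_j$, $\alpha^2$, $\beta^2$, $\gamma^2$ and $\alpha\beta$ by $x\delta^{ab}$, $y\delta_{ij}$, $A$, $B$, $C$ and $E$. A tilde denotes the same contraction with $\pd_\mu$ on one field and $\pd^\mu$ on the other. Contractions with a single derivative vanish. The moments of $\vp^2,\vp^4,\vp^6,r,r^2$ are $3x,15x^2,105x^3,4y,24y^2$, so $\mL_4$ and $\mL_6$ contract to
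\begin{align}
\Phi_4={}&\tfrac32(x-y)\tilde x-\tfrac12y\tilde C+\chi_l\big[-\tfrac{15}8x^2+\tfrac34xA+\tfrac18A^2+\tfrac12y(3x+A)\big]+\chi_s\big[\tfrac1{16}B^2+\tfrac12yB\big]\,,\\
\Phi_6={}&\tfrac{15}2x^2\tilde x-\tfrac34xy\tilde x+\tfrac34y^2(\tilde x+\tilde y+\tilde C)-\chi_s\big[\tfrac1{96}B^3+\tfrac18yB^2\big]\nn\\
&+\chi_l\big[-\tfrac{105}{16}x^3+\tfrac{15}{16}x^2A-\tfrac3{16}xA^2-\tfrac1{48}A^3+y(\tfrac{15}8x^2-\tfrac34xA-\tfrac18A^2)\big]\,.
\end{align}

From now on $a,b,c,d$ label the multiplets $\pi,K,\eta,\eta'$, which have $\nu_a=3,4,1,1$ real components. The labels $P,Q,R,S$ run over $\eta,\eta'$. Through NLO the quadratic Lagrangian gives
\begin{equation}\label{eq.vac}
F_a^2=F^2+8L_5\chi_a\,,\qquad F_a^2m_a^2=\chi_a(F^2+16L_8\chi_a)\qquad(a=\pi,K;\ \chi_\pi\equiv\chi_l)\,,
\end{equation}
and its isoscalar part is
\begin{align}
&\tfrac12(F^2+8L_5\chi_l)(\pd\alpha)^2+\tfrac14(F^2+8L_5\chi_s)(\pd\beta)^2+\tfrac1{12}F^2\big[\Lambda_1(\pd\psi)^2-M_0^2\psi^2\big]\nn\\
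&-\tfrac12\chi_l(F^2+16L_8\chi_l)\alpha^2-\tfrac14\chi_s(F^2+16L_8\chi_s)\beta^2-\tfrac16F^2\Lambda_2\psi(2\chi_l\alpha+\chi_s\beta)\,.
\end{align}
We expand in its canonically normalized eigenfields, $\alpha=\sum_P\alpha_PP$, and define $\beta_P,\gamma_P,\psi_P$ likewise. These coefficients carry the vacuum mixing.

The sunset diagrams need the squared LO vertex, summed over the real components of all four legs. We call it $W_{abcd}(q_1,q_2,q_3,q_4)$, with incoming momenta that may be off shell, and write $q_{ij}=q_i\cdot q_j$. The four-pion vertex is $v_2\delta^{ab}\delta^{cd}+v_3\delta^{ac}\delta^{bd}+v_4\delta^{ad}\delta^{bc}$, where $v_j=(q_1+q_j)^2-\chi_l$ and the superscripts are isospin indices. The four-kaon vertex is $-\frac12(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})(q_{12}+q_{34})$ in doublet indices, and it has six charge assignments. Each component of $\bm S$ and of ${\rm Im}(\zeta^\dagger\bm\tau\pd\zeta)$ is a real bilinear form with an orthogonal $4\times4$ matrix. In units $F=1$, Eq.~\eqref{eq.l4} thus gives
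\begin{align}
W_{\pi\pi\pi\pi}&=6(v_2^2+v_3^2+v_4^2)+3(v_2+v_3+v_4)^2\,,\nn\\
W_{\pi\pi KK}&=3(q_{12}+\chi_l)^2+\tfrac32\big[(q_1-q_2)\cdot(q_3-q_4)\big]^2\,,\nn\\
W_{KKKK}&=6\big[(q_{12}+q_{34})^2+(q_{13}+q_{24})^2+(q_{14}+q_{23})^2\big]\,,\nn\\
W_{\pi PKK}&=3(\gamma_Pq_{12}+\chi_l\alpha_P)^2\,,\qquad W_{PQ\pi\pi}=3\chi_l^2\alpha_P^2\alpha_Q^2\,,\nn\\
W_{PQKK}&=(\gamma_P\gamma_Qq_{12}+\chi_l\alpha_P\alpha_Q+\chi_s\beta_P\beta_Q)^2\,,\nn\\
W_{PQRS}&=(\chi_l\alpha_P\alpha_Q\alpha_R\alpha_S+\tfrac12\chi_s\beta_P\beta_Q\beta_R\beta_S)^2\,.\label{eq.W}
\end{align}
The other nonzero entries follow by permuting labels and momenta together.

We next need the NLO quartic terms. The $L_5$ operator equals $\bra Y^2(\xi\chi h^2\xi+{\rm h.c.})\ket$. With $h^2=e^{i\phi}$, the required expansions are
\begin{equation}
Y_e=a-\tfrac18[\cK,[\cK,a]]+\dots\,,\qquad \xi\chi h^2\xi+{\rm h.c.}=2\chi-\chi\phi^2-\{\cK,\chi\phi\}-\chi_K\cK^2+\dots
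\end{equation}
In addition $\bra\chi Y_o^2\ket=\chi_K\bra Y_o^2\ket$, whose quartic part contracts to zero. The $L_8$ operator follows from
\begin{equation}
\bra\chi U\chi U\ket=\chi_l^2\big[{\rm tr}\,V^2-\zeta^\dagger V^2\zeta+\tfrac14(\zeta^\dagger V\zeta)^2\big]-2\chi_l\chi_s\rho^2e^{i\beta}\zeta^\dagger V\zeta+\chi_s^2e^{2i\beta}(1-\tfrac r2)^2\,.
\end{equation}
For the $\Lambda_2$ operator we use ${\rm Im}\bra\chi U\ket=\chi_l(2\rho^2\sigma\sin\alpha-\frac12\vp\cdot\bm S\cos\alpha)+\chi_s(1-\frac r2)\sin\beta$. The quartic parts of these three operators contract to
\begin{align}
\Phi_4'={}&L_5\Big\{12\chi_lx\tilde x-4y\big[\chi_l(\tilde A+3\tilde x)+\chi_s\tilde B-2\chi_K\tilde E\big]\nn\\
&\qquad-2(\tilde A+3\tilde x+2\tilde y)\big[\chi_l(A+3x)+2\chi_Ky\big]-(\tilde B+4\tilde y)(\chi_sB+4\chi_Ky)\Big\}\nn\\
&+4L_8\Big\{\chi_l^2\big[2A^2+12xA+4y(A+3x)+3y^2\big]+\chi_s^2(B^2+4yB+3y^2)\nn\\
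&\qquad+2\chi_l\chi_s\,y\,(3x+3y+A+B+2E)\Big\}\nn\\
&+\tfrac16F^2\Lambda_2\big[\chi_l(2A+E)(A+3x+2y)+\chi_s(2E+B)(\tfrac12B+2y)\big]\,.
\end{align}
Let $g_a$ be the contraction of a canonical field. Then $x=g_\pi/F_\pi^2$, $y=g_K/F_K^2$, $A=\sum_P\alpha_P^2g_P$ and so on, and a tilde replaces $g_a$ by $m_a^2g_a$. By Wick's theorem,
\begin{equation}
F^2\Phi_4+\Phi_4'=\tfrac18\sum_{a,c}\nu_a\nu_c\,t_{ac}\,g_ag_c\,,
\end{equation}
where $t_{ac}$ is the charge-averaged forward amplitude from the vertices with at most two derivatives. Comparing coefficients and using Eq.~\eqref{eq.vac}, we find through NLO
\begin{align}
t_{\pi\pi}&=-\frac{m_\pi^2}{3F_\pi^2}+\Big(\frac{80}3L_8-16L_5\Big)\frac{m_\pi^4}{F_\pi^4}\,,\nn\\
t_{\pi K}&=8(2L_8-L_5)\frac{m_\pi^2m_K^2}{F_\pi^2F_K^2}\,,\qquad t_{KK}=12(2L_8-L_5)\frac{m_K^4}{F_K^4}\,,\nn\\
t_{\pi P}&=m_\pi^2\alpha_P^2\Big[1+\frac{48L_8m_\pi^2-8L_5(m_P^2+m_\pi^2)}{F_\pi^2}\Big]+\frac23\Lambda_2m_\pi^2\alpha_P\psi_P\,,\nn\\
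F_K^2t_{KP}&=\tfrac12F^2(e_P-m_P^2\gamma_P^2)-4L_5\big[(m_P^2+m_K^2)e_P+m_P^2m_K^2\gamma_P^2\big]\nn\\
&\quad+8L_8(d_P^2+2m_K^2e_P)+\tfrac13F^2\Lambda_2\psi_Pd_P\,,\nn\\
t_{PQ}&=f(\chi_l,\alpha)+\tfrac12f(\chi_s,\beta)\,.\label{eq.t}
\end{align}
Here $d_P=\chi_l\alpha_P+\chi_s\beta_P$, $e_P=\chi_l\alpha_P^2+\chi_s\beta_P^2$, and
\begin{equation}
f(\chi,\alpha)=\chi\alpha_P^2\alpha_Q^2\big[F^2-8L_5(m_P^2+m_Q^2)+64L_8\chi\big]+\tfrac23F^2\Lambda_2\chi\alpha_P\alpha_Q(\psi_P\alpha_Q+\psi_Q\alpha_P)\,.
\end{equation}

In the four-derivative operators we may set $U=1+i\sum\lambda_a\varphi_a$, with canonical real fields $\varphi_a$. Let $\cP=\bra\lambda_a^2\lambda_c^2\ket$ and $\cN=\bra\lambda_a\lambda_c\lambda_a\lambda_c\ket$, averaged over components:
\begin{equation}
\begin{array}{c|cccccc}
ac&\pi\pi&\pi K&KK&\pi P&KP&PQ\\\hline
\rule{0pt}{16pt}\cP&\frac2{F_\pi^4}&\frac1{F_\pi^2F_K^2}&\frac3{2F_K^4}&\frac{2\alpha_P^2}{F_\pi^2}&\frac{\alpha_P^2+\beta_P^2}{F_K^2}&2\alpha_P^2\alpha_Q^2+\beta_P^2\beta_Q^2\\[6pt]
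\cN&-\frac2{3F_\pi^4}&0&0&\cP&\frac{2\alpha_P\beta_P}{F_K^2}&\cP
\end{array}
\end{equation}
For momenta $p$ and $k$, the three pairings in each operator add up to
\begin{equation}
8\big[(2L_2+L_3)\cP+L_2\cN\big]m_a^2m_c^2+8\big[(4L_2+L_3)\cP+(2L_2+L_3)\cN\big](p\cdot k)^2\,.
\end{equation}
The forward amplitude through NLO is therefore $\tau_{ac}+\kappa_{ac}[(p\cdot k)^2-m_a^2m_c^2]$, with
\begin{equation}\label{eq.tk}
\tau_{ac}=t_{ac}+8\ell(2\cP+\cN)m_a^2m_c^2\,,\qquad \kappa_{ac}=8\big[\ell(\cP+\cN)+L_2(\cP-\cN)\big]\,,\qquad\ell\equiv3L_2+L_3\,.
\end{equation}
Several of these tree amplitudes are well known. In particular, the $\pi P$ amplitude is the forward counterpart of the $\eta'\to\eta\pi\pi$ amplitude of Ref.~\cite{EMS}, and the two agree term by term.

\section{Thermal poles of the light pseudoscalar mesons at two loops}\label{sec.loop}

With $n(\omega)=1/(e^{\omega/T}-1)$, we define
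\begin{equation}
\int_k^c=\int\frac{d^4k}{(2\pi)^3}\,\delta(k^2-m_c^2)\,n(|k^0|)\,,\qquad g_c=g(m_c^2)=\int_k^c1\,.
\end{equation}
We will show that through N$^4$LO the retarded propagator of meson $a$ has its pole at
\begin{equation}\label{eq.main}
\boxed{\;p^2=m_a^2-\frac12\sum_c\nu_c\int_k^c\cT_{ac}(p,k)+X_a+H_a(p)\;}
\end{equation}
Here $m_a^2$ is the vacuum pole, and the thermal terms are evaluated at $p^0=E_a+i0$, with $E_a^2=m_a^2+\bm p^2$. Their imaginary part is $-E_a\Gamma_a$, where $\Gamma_a$ is the thermal width. In units $F=1$,
\begin{align}
\cT_{ac}(p,k)&=\tau_{ac}+\kappa_{ac}\big[(p\cdot k)^2-m_a^2m_c^2\big]+\cB_{ac}(p,k)+\cB_{ac}(p,-k)\,,\label{eq.T}\\
\cB_{ac}(p,k)&=\frac1{2\nu_a\nu_c}\sum_{b,d}\int\frac{d^Dl}{i(2\pi)^D}\frac{W_{acbd}(p,k,l,-p-k-l)}{(m_b^2-l^2)\,[m_d^2-(p+k+l)^2]}\bigg|_{\overline{\rm MS}}\,,\label{eq.B}\\
H_a(p)&=-\frac1{2\nu_a}\sum_{b,c,d}\int_k^b\int_l^c\frac{W_{abcd}(p,k,l,-p-k-l)}{m_d^2-(p+k+l)^2}\,.\label{eq.H}
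\end{align}
The momentum-independent term $X_a$ is given in Eq.~\eqref{eq.X}.

The diagrams are the one-loop tadpoles with couplings up to NNLO, and three two-loop topologies with LO vertices. These are the double tadpole from $\mL_6$, the tadpole with a tadpole inserted on its line, and the sunset. We sort them by the number of Bose factors, as Schenk did for pions~\cite{Schenk}. After the Matsubara sums, each tadpole is a vacuum part plus a thermal part. The sunset becomes a sum of terms in which zero, one or two propagators are replaced by the measure $\int_k^c$~\cite{Parwani}. The terms without a Bose factor build up $m_a^2$.

Consider the terms with one Bose factor. Opening the thermal line produces the vacuum diagrams of forward scattering. Vacuum insertions on that line supply its physical mass and residue, and solving for the pole does the same for the external line. This gives the second term of Eq.~\eqref{eq.main}, the familiar first-order density formula~\cite{Luscher,Schenk}.

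The only part of this amplitude that is not polynomial in $p\cdot k$ comes from a vacuum loop carrying the momentum $p\pm k$, that is, from the sunset. The sunset has weight $-W/(6\nu_a)$, and there are three choices of the thermal line, which yields Eq.~\eqref{eq.B}. The remaining diagrams give a polynomial of degree at most three, since the amplitude is at most of order $p^6$. Crossing makes this polynomial even after the charge sum. It therefore has the form shown in Eq.~\eqref{eq.T}, and vacuum renormalization makes its coefficients finite.

The constants $\tau_{ac}=\tau_{ca}$ and $\kappa_{ac}=\kappa_{ca}$ are thus parameters of the vacuum amplitudes. Their values in Eq.~\eqref{eq.tk} give the complete N$^3$LO poles. At N$^4$LO they receive temperature-independent corrections from $\mL^{(\delta^2)}$, products of NLO couplings and vacuum loops. At that order we use $\tau_{ac}$ and $\kappa_{ac}$ themselves as the renormalized parameters.

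Terms with two Bose factors first occur at N$^4$LO, so LO masses and couplings suffice in them. The sunset, with its three choices of the vacuum line, gives Eq.~\eqref{eq.H}. For the other diagrams, note that differentiating $\Phi_4$ or $\Phi_6$ with respect to a contraction opens one line. For example, the one-loop pion self-energy at $p^2=s$ is $-\frac23(\pd_x+s\pd_{\tilde x})\Phi_4$. The corresponding operators for the kaon and the isoscalars are $-\frac12(\pd_y+s\pd_{\tilde y})$ and $-2(\alpha_P\alpha_Q\pd_A+\beta_P\beta_Q\pd_B+s\gamma_P\gamma_Q\pd_{\tilde C})$. Applied to $\Phi_4$, they give
\begin{align}
\Pi_{\pi\pi}(s)&=(y-x)s-\tilde x+\chi_l(\tfrac52x-y-\tfrac12A)\,,\nn\\
\Pi_{KK}(s)&=\tfrac14\big[3\tilde x+\tilde C-\chi_l(3x+A)-\chi_sB\big]\,,\nn\\
\Pi_{PQ}(s)&=sy\gamma_P\gamma_Q-\chi_l(\tfrac32x+\tfrac12A+y)\alpha_P\alpha_Q-\chi_s(\tfrac14B+y)\beta_P\beta_Q\,.\label{eq.Pi}
\end{align}
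All contractions now take their thermal values: $x=g_\pi$, $y=g_K$, $\tilde C=\sum_P\gamma_P^2m_P^2g_P$, and so on. Applied to $\Phi_6$, the same operators give the double tadpoles on shell,
\begin{align}
\Pi^{(6)}_\pi&=-\tfrac18\chi_l(15x^2+12xy+4y^2+10xA-4yA-A^2)\,,\nn\\
\Pi^{(6)}_K&=-\tfrac1{16}\big[\chi_l(9x^2+12xy-6xA-A^2)-\chi_sB^2+18\chi_Ky^2+12y\tilde C\big]\,,\nn\\
\Pi^{(6)}_P&=-\tfrac18\chi_l\alpha_P^2(15x^2-12xy-6xA-4yA-A^2)+\tfrac1{16}\chi_s\beta_P^2(B^2+8yB)-\tfrac32m_P^2\gamma_P^2y^2\,.
\end{align}

Inserting $\Pi_{bc}$ on a tadpole line changes the contraction $G_{bc}$ of two canonical fields. Partial fractioning of the two propagators gives
\begin{equation}
\Delta G_{bc}=\frac{\Pi_{bc}(m_b^2)g_b-\Pi_{bc}(m_c^2)g_c}{m_b^2-m_c^2}\,,\qquad
\Delta\tilde G_{bc}=\frac{m_b^2\Pi_{bc}(m_b^2)g_b-m_c^2\Pi_{bc}(m_c^2)g_c}{m_b^2-m_c^2}\,.
\end{equation}
For $b=c$ these are the $s$-derivatives of $\Pi_{bb}(s)g(s)$ and $s\Pi_{bb}(s)g(s)$ at $s=m_b^2$. Let $\Delta\Pi$ denote Eq.~\eqref{eq.Pi} with every contraction replaced by its change, for example $x\to\Delta G_{\pi\pi}$, $A\to\sum_{PQ}\alpha_P\alpha_Q\Delta G_{PQ}$ and $\tilde C\to\sum_{PQ}\gamma_P\gamma_Q\Delta\tilde G_{PQ}$. Solving the matrix pole equation to second order, we obtain
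\begin{equation}\label{eq.X}
X_a=\bigg[\Pi_a^{(6)}+\Delta\Pi_{aa}+\Pi_{aa}\frac{d\Pi_{aa}}{ds}+\sum_{b\ne a}\frac{\Pi_{ab}^2}{m_a^2-m_b^2}\bigg]_{s=m_a^2}\,.
\end{equation}
The last term is the level repulsion from thermal $\eta$-$\eta'$ mixing. This completes the derivation of Eq.~\eqref{eq.main}.

Our variables treat $\pi$, $K$ and $\eta$ quite differently, so flavor symmetry is a strong check. Set $\chi_l=\chi_s=1$, drop the $\eta'$, and take $\alpha_\eta=1/\sqrt3$ and $\beta_\eta=-2/\sqrt3$. Equation~\eqref{eq.Pi} gives $\Pi_{aa}(1)=g/3$ for all three mesons. At two loops, with $g'=dg/ds$,
\begin{equation}
(X_\pi,X_K,X_\eta)=\tfrac19gg'-\tfrac1{18}(89,\,53,\,71)\,g^2\,.
\end{equation}
Put $s=(k+l)^2$, $t=(p+k)^2$, $u=(p+l)^2$ and $z=(p+k+l)^2-1$. Equation~\eqref{eq.W} gives
\begin{equation}
\frac1{\nu_a}\sum_{b,c,d}W_{abcd}=\tfrac92(s^2+t^2+u^2)-\tfrac{62}3+z\,\Big(\tfrac32z-2s-6,\ \ 3z-\tfrac{15}4(t+u)-2,\ \ \tfrac92z-9s\Big)\,.
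\end{equation}
In the last term $z$ cancels the propagator in Eq.~\eqref{eq.H}, after which each of $s,t,u,z$ integrates to $2g^2$. This term contributes $-\frac1{18}(63,99,81)g^2$. The total coefficient of $g^2$ is $-76/9$ for each meson, and the three poles coincide at every momentum.

The result becomes short when only pions populate the bath. Write $m=m_\pi$ and $g=g_\pi$, and let $Q$ be the isoscalar other than $P$. Then
\begin{align}
X_K+H_K={}&-\frac3{16}m^2g^2-\frac38\int_k^\pi\!\int_l^\pi\frac{(k\cdot l+m^2)^2+2(p\cdot k-p\cdot l)^2}{m_K^2-(p+k+l)^2}\,,\label{eq.Kgas}\\
X_P+H_P={}&-\frac38m^2\alpha_P^2(g^2+2m^2gg')+\frac{9m^4\alpha_P^2\alpha_Q^2\,g^2}{4(m_P^2-m_Q^2)}-\frac32\sum_R\int_k^\pi\!\int_l^\pi\frac{m^4\alpha_P^2\alpha_R^2}{m_R^2-(p+k+l)^2}\,.
\end{align}
The first term of $X_P$ is $m^2\alpha_P^2$ times the relative two-loop change of the quark condensate~\cite{Gerber}. This is a second check, since Eq.~\eqref{eq.closed} couples $\alpha$ to pions only through $\chi_l\sigma\cos\alpha$ when no kaons are present.

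\section{Thermal behaviors of the $K$, $\eta$ and $\eta'$ masses}\label{sec.thermal}

We begin with physical quark masses at N$^3$LO, where all the couplings are available from vacuum phenomenology. For a meson at rest, Eq.~\eqref{eq.main} reduces to
\begin{equation}\label{eq.w}
m_a^2(T)-m_a^2=-\frac1{4\pi^2}\int d\omega\,n(\omega)\,w_a(\omega)\,,\qquad w_a(\omega)=\sum_{c:\,m_c<\omega}\nu_ck_c\,(\tau_{ac}+\kappa_{ac}m_a^2k_c^2)\,,
\end{equation}
with $k_c^2=\omega^2-m_c^2$.

We take $L_5=1.46\times10^{-3}$ and $L_8=0.76\times10^{-3}$ from the NLO fit of Ref.~\cite{Gu}, and $\Lambda_2=0$, which is compatible with that fit. From Ref.~\cite{EMS} we take $L_2=1.2\times10^{-3}$ and $\ell=1.0\times10^{-3}$, the latter being fixed by the $\eta'\to\eta\pi\pi$ rate. The masses are $138$, $495$, $548$ and $958$~MeV, with $F=F_\pi=92$~MeV, $F_K=110$~MeV, $\chi_l=0.019$~GeV$^2$ and $\chi_s=0.464$~GeV$^2$. A quark-flavor mixing angle of $40^\circ$, with $F_q=92$~MeV and $F_s=126$~MeV, gives $(\alpha_\eta,\beta_\eta,\alpha_{\eta'},\beta_{\eta'})=(8.3,-7.2,7.0,8.6)$~GeV$^{-1}$. Substitution into Eq.~\eqref{eq.tk} gives Table~\ref{tab.tk}.

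\begin{table}[htbp]
\centering
\begin{tabular}{c|cccccccccc}
\hline\hline
$ac$&$\pi\pi$&$\pi K$&$\pi\eta$&$\pi\eta'$&$KK$&$K\eta$&$K\eta'$&$\eta\eta$&$\eta\eta'$&$\eta'\eta'$\\\hline
$\tau_{ac}$&$-0.63$&$0.75$&$3.1$&$4.7$&$10.1$&$-14.3$&$63$&$42$&$85$&$219$\\
$\kappa_{ac}$ (GeV$^{-4}$)&$506$&$172$&$260$&$185$&$180$&$191$&$163$&$195$&$169$&$164$\\
\hline\hline
\end{tabular}
\caption{\label{tab.tk}Parameters of the forward amplitudes at NLO, for the central inputs quoted in the text.}
\end{table}

The only negative entry relevant to $K$, $\eta$ or $\eta'$ is $\tau_{K\eta}$. This repulsion is what raises $m_K$ and $m_\eta$ at NNLO. It is now outweighed by the pion term at every energy. Since $k_\pi>k_K>k_\eta$, it is enough to note that
\begin{align}
3(\tau_{\pi K}+\kappa_{\pi K}m_K^2k_\pi^2)&>37>|\tau_{K\eta}|&&(\omega>m_\eta)\,,\nn\\
3(\tau_{\pi\eta}+\kappa_{\pi\eta}m_\eta^2k_\pi^2)&>62>4|\tau_{K\eta}|&&(\omega>m_K)\,.
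\end{align}
Hence $w_K$, $w_\eta$ and $w_{\eta'}$ are positive for all $\omega>m_\pi$. Because $n(\omega)$ grows with $T$, all three N$^3$LO masses decrease monotonically for these inputs.

At $T=100$~MeV one has $g_\pi\simeq2.53\times10^{-4}$~GeV$^2$ and $\int_k^\pi\bm k^2\simeq2.18\times10^{-5}$~GeV$^4$. The pions then shift $(m_K,m_\eta,m_{\eta'})$ by $(-1.7,-3.4,-3.8)$~MeV, compared with $(0,-0.5,-0.2)$~MeV for LO vertices. The higher order dominates because the LO forward amplitudes on pions either vanish or carry a factor $m_\pi^2$.

We turn to the two-flavor chiral limit, where $\tau_{\pi K}$ and $\tau_{\pi P}$ in Eq.~\eqref{eq.tk} vanish. Up to exponentially small terms, Eq.~\eqref{eq.w} gives
\begin{equation}\label{eq.T4}
\frac{m_K(T)}{m_K}=1-\frac{\pi^2(\ell+L_2)T^4}{5F_\pi^2F_K^2}\,,\qquad \frac{m_P(T)}{m_P}=1-\frac{4\pi^2\ell\,\alpha_P^2T^4}{5F_\pi^2}\,.
\end{equation}
At large $N_C$, the forward dispersion relations for $\pi^0\pi^0$ and $\pi^0\pi^+$ scattering require $\ell>0$ and $L_2>0$~\cite{Pham}. So all three masses fall, whatever the precise inputs. The NNLO shifts in this limit come only from thermal $K$, $\eta$ and $\eta'$ mesons, and are negligible against Eq.~\eqref{eq.T4} as $T\to0$. The $T^4$ terms arise from the traceless tensor $\int_k^\pi k^\mu k^\nu$, which is why they do not appear in Ref.~\cite{ELT}.

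For the kaon we can dispense with the $\delta$ expansion. In two-flavor $\chi$PT with a heavy kaon~\cite{Roessl}, the couplings contain all orders in $m_s$ and $1/N_C$. Below, $m_K$ and $F_\pi$ denote the exact values at $m_u=m_d=0$. An $L$-loop diagram, with kaon vertices of dimension $d_i\ge1$ and pion vertices of dimension $d_j'\ge2$, shifts the energy at order $T^N$, where
\begin{equation}
N=1+2L+\sum_i(d_i-1)+\sum_j(d_j'-2)\,.
\end{equation}
The one-loop diagrams are tadpoles, and they vanish for odd $N$ under $k\to-k$. Two-loop diagrams start at $N=5$. The leading shift is therefore the $N=4$ tadpole, whose vertex is the $\omega^2$ term of the charge-averaged forward amplitude. Here $\omega$ is the pion energy in the kaon rest frame.

This amplitude is crossing even, has no pole term, and vanishes at $\omega=0$ by the Adler condition. We make the standard assumption that it obeys a twice-subtracted dispersion relation. The optical theorem, ${\rm Im}\,\cT_{K\pi}=2m_K\omega\,\sigma_{\pi K}$, then gives
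\begin{equation}
{\rm Re}\,\cT_{K\pi}=\frac{4m_K\omega^2}{\pi}\,{\rm P}\!\!\int_0^\infty\frac{\sigma_{\pi K}(\omega')\,d\omega'}{\omega'^2-\omega^2}=\frac{4m_KI_K}\pi\,\omega^2+\dots\,,\qquad I_K=\int_0^\infty\frac{d\omega}{\omega^2}\,\sigma_{\pi K}(\omega)>0\,.
\end{equation}
The integral $I_K$ converges at threshold by Eq.~\eqref{eq.abs} below. Using $\int_k^\pi(p\cdot k)^2=\frac{\pi^2}{30}T^4(p_0^2+\frac13\bm p^2)$, we obtain at order $T^4$
\begin{equation}\label{eq.disp}
p_0^2-\bm p^2-m_K^2=-\frac{\pi I_KT^4}{5m_K}\Big(p_0^2+\frac13\bm p^2\Big)\,.
\end{equation}
The pole mass follows by setting $\bm p=0$, and the screening mass $m^{\rm scr}_K$ by setting $p_0=0$ and $\bm p^2=-(m_K^{\rm scr})^2$.

The two-loop diagrams at $N=5$ contain only $F_\pi$. At $N=6$ they have one kaon vertex of dimension two. This is either a recoil term fixed by $m_K$, or an isoscalar coupling to two pion derivatives. The isoscalar coupling cannot form a sunset with the isovector LO vertex. It enters only products of massless tadpoles, which are real and have no logarithm. The $T^5$ and $T^6\ln T$ terms thus depend only on $F_\pi$ and $m_K$, and can be read from Eq.~\eqref{eq.main}.

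For massless pions, $W_{\pi\pi KK}=\frac34t^2+\frac32(4m_K\omega+t)^2$ on shell, where $t$ is the momentum transfer. The angular average of $t$ is $-2\omega^2+\cO(\omega^3)$, and the phase-space factor is $2\omega/[16\pi(m_K+2\omega)]$. Equation~\eqref{eq.B} supplies the weight $1/12$, so the absorptive part is
\begin{equation}\label{eq.abs}
\varrho(\omega)=\frac{m_K\omega^3}{4\pi F_\pi^4}\Big[1-\frac{3\omega}{m_K}+\cO(\omega^2)\Big]\,.
\end{equation}
The nonanalytic part of $\cB_{K\pi}$ is $-\varrho(\omega)\ln(-\omega-i0)/\pi$. In the real part of the crossing sum the cubic terms cancel, leaving $3\omega^4\ln\omega/(2\pi^2F_\pi^4)$. Since $\int_k^\pi\omega^4=4\pi^4T^6/63$, this shifts $m_K^2$ by $-\pi^2T^6\ln T/(7F_\pi^4)$.

For a heavy kaon at rest, the quadratic term in Eq.~\eqref{eq.Kgas} becomes
\begin{equation}
\frac{3m_K}{8F_\pi^4}\int_k^\pi\!\int_l^\pi\frac{(k^0-l^0)^2}{k^0+l^0+i0}=-\frac{3i\,m_K}{16\pi^3F_\pi^4}\int_0^\infty d\omega\,\omega^4n^2(\omega)\,.
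\end{equation}
The principal value vanishes because it is odd under $(k,l)\to-(k,l)$. The next term in $1/m_K$ is a finite integral with $T$ as its only scale, so it is a pure $T^6$. Finally, Eq.~\eqref{eq.abs} gives the same imaginary part with $n$ in place of $n^2$, and $\int_0^\infty d\omega\,\omega^4n(1+n)=4\pi^4T^5/15$. Collecting the terms, we find to all orders in $m_s$ and $1/N_C$
\begin{align}
m_K(T)&=m_K-\frac\pi{10}I_KT^4+\frac{\pi^2T^6}{14\,m_KF_\pi^4}\ln\frac{\Lambda_K}T+o(T^6)\,,\nn\\
m_K^{\rm scr}(T)&=m_K+\frac\pi{30}I_KT^4+o(T^4)\,,\qquad\quad\Gamma_K(T)=\frac{\pi T^5}{20F_\pi^4}+\cO(T^6)\,.
\end{align}
The scale $\Lambda_K$ collects the nonlogarithmic $T^6$ terms.

The derivation of Eq.~\eqref{eq.disp} also applies to the $\eta$, with $\sigma_{\pi\eta}$ in place of $\sigma_{\pi K}$, if its anomalous decays into four or more pions are neglected. It does not apply to the $\eta'$, because of the decay $\eta'\to\eta\pi\pi$. For that meson we have established the sign only at the order of Eq.~\eqref{eq.T4}. That thermal mass shifts begin at $T^4$ in a massless pion gas is familiar from the nucleon~\cite{LS} and the vector mesons~\cite{EI}, and our use of the forward amplitude follows Ref.~\cite{LS}.

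\section{Conclusions}\label{sec.con}

We have derived the thermal poles of the $\pi$, $K$, $\eta$ and $\eta'$ through N$^4$LO in $U(3)$ $\chi$PT. The result covers all nine mesons in the bath, and includes the momentum dependence, the widths and every term quadratic in the densities. Its two-loop part passes checks from flavor symmetry and from the known quark condensate.

The rise of $m_K$ and $m_\eta$ found at NNLO does not survive the next order. With phenomenological couplings, $m_K$, $m_\eta$ and $m_{\eta'}$ all decrease monotonically at N$^3$LO, and pions lower them by a few MeV at $T=100$~MeV. Most of this comes from operators that respect $U_A(1)$, so a small decrease of $m_{\eta'}$ is not by itself evidence that this symmetry is being restored. In the two-flavor chiral limit, the decrease of the kaon pole mass follows from chiral symmetry and the forward dispersion relation alone. The screening mass moves the other way, which matters for comparisons with lattice QCD.

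We have not evaluated the N$^4$LO terms numerically. That requires $\tau_{ac}$ and $\kappa_{ac}$ at NNLO, from scattering data or lattice simulations. For the $\eta'$ the series may also converge slowly, since the $a_0(980)$ lies close to the $\pi\eta'$ threshold.

\end{document}
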